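\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,url}

\def\into{\hookrightarrow}
\def\rra{\rightrightarrows}
\def\Spec{{\rm Spec}}
\def\Hom{{\rm Hom}}
\def\bbA{{\mathbb A}}
\def\bbC{{\mathbb C}}
\def\bbZ{{\mathbb Z}}
\def\Gm{{\mathbb G}_m}
\def\calO{{\mathcal O}}
\def\calP{{\mathcal P}}
\def\calW{{\mathcal W}}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\begin{document}

\title{Ferrand pushouts and monodromy of algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ferrand pushouts, algebraic spaces, \'etale neighborhoods.}
\begin{abstract}
We show that a Ferrand pushout datum of algebraic spaces need not be effective, but is effective whenever its ambient space is decent. We also determine the algebraic spaces for which effectivity holds universally.
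\end{abstract}
\maketitle

\section{Introduction}
A {\em Ferrand pushout datum} $\calP=(T;Y,Z)$ consists of an affine morphism $f\colon T\to Y$ and a closed immersion $T\into Z$ of algebraic spaces. It is {\em effective} if it has a pushout $X$ in the category of algebraic spaces and both $Y$ and $Z$ are affine over $X$. Such pushouts were studied for schemes by D. Ferrand \cite{Fer}, and for algebraic spaces, with no separation assumptions, by M. Temkin and I. Tyomkin \cite{TT}. By the main existence theorem of \cite{TT}, $\calP$ is effective precisely when it has an \'etale affine covering, and this is so if $Z$ is ind-quasi-affine, if $f$ is finite, or if $Z$ is decent and $|T|$ is discrete. The existence of non-effective data was left open. Later, J. Alper, J. Hall, D. Halpern-Leistner and D. Rydh \cite{AHHLR} proved that data of quasi-separated algebraic spaces are effective.

In this paper we settle the general case. Non-effective data exist, and the obstruction is a monodromy of $Z$ which is finite for all decent spaces.

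\subsection{Motivation}
Effectivity is governed by the following lifting question, raised in \cite[\S5.2]{TT} for a closed immersion $T\into Z$.

\smallskip
(AL) Is every affine scheme \'etale over $T$ of the form $Z'\times_ZT$ for an affine scheme $Z'$ \'etale over $Z$?
\smallskip

It combines two further questions of loc.cit.: (L) asks for a lifting $Z'$ which need not be affine, and (H) asks whether an affine $T$ has an affine \'etale neighborhood in $Z$. By \cite{AHHLR} the answer to (AL) is positive for quasi-separated $Z$. This does not cover all schemes, and one might expect the hypothesis to be only technical, since the rest of the theory in \cite{TT} does not need it. We will see that it can be weakened considerably but cannot be dropped.

\subsection{Main results}

\subsubsection{Non-effective data}
In Theorem~\ref{counter} we construct non-effective data in every characteristic. In one of them $T$ is an affine nodal curve over a field, $Y$ is a point, and $Z$ is smooth and quasi-compact. So (H) and (AL) have negative answers. In another, $f$ is an open immersion of affine varieties. So the compositions of \cite{TT}, unlike pinchings, need not exist.

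\subsubsection{Existence of Ferrand pushouts}
Two morphisms $V\rra U$ between affine schemes \'etale over $Z$ define a graph over each geometric point of $Z$. We say that $Z$ has {\em finite monodromy} if all these graphs have finite connected components. Decent spaces have finite monodromy; in particular, so do all schemes and all quasi-separated spaces. By Theorem~\ref{exist}, $\calP$ is effective whenever $Z$ has finite monodromy, with no further condition on $T$, $Y$ or $f$.

Our main result, Theorem~\ref{main}, shows that this is optimal: {\em $Z$ has finite monodromy if and only if every Ferrand pushout datum $(T;Y,Z')$ with $Z'$ \'etale over some $\bbA^n_Z$ is effective.}

For an individual datum, Theorem~\ref{criterion} gives a necessary and sufficient condition in terms of the strict henselizations of $Y$. It also shows that $\calP$ is effective as soon as it has an fppf affine covering, as was asked in \cite[Remark~6.2.2(i)]{TT}.

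\subsubsection{Algebraic stacks}
By Theorem~\ref{stackexist}, a datum of algebraic stacks has a geometric pushout if $Z$ is decent and has quasi-separated diagonal and affine stabilizers. By Theorem~\ref{stackuniv}, a geometric pushout is a pushout with respect to all algebraic stacks with quasi-separated stabilizers. In \cite{AHHLR} both the datum and the target are quasi-separated. We show in \S\ref{sharp} that neither condition on stabilizers can be omitted.

\begin{rem}
(i) Our existence results are proved by reduction to the lifting theorem \cite[Theorem~1.2]{AHHLR}, which we do not reprove. The new step is Lemma~\ref{groupoid}. The passage from coverings to pushouts is taken from \cite{TT}.

(ii) The examples exploit the $\bbZ$-covering of a nodal curve, a classical source of pathologies. Raynaud used it to construct torsors of infinite order \cite[Chapter~XIII]{Ray}, and Hall and Rydh used such torsors to show that formal morphisms to a stack need not algebraize \cite[\S10]{HR}. Our use of finite parts in Theorem~\ref{criterion} follows an idea of Keel and Mori \cite{KM}.

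(iii) In the arXiv version of \cite{AHHLR}, Theorem~1.8 asserts the existence of geometric pushouts for all quasi-separated stacks, without the condition on stabilizers that appears in Theorem~1.2 there. Example~\ref{abelian} shows that some such condition is needed. This does not affect algebraic spaces, and we use only Theorem~1.2.

(iv) We do not decide whether a non-effective datum always has a colimit once the affineness requirement is dropped.
\end{rem}

\subsection{Plan of the paper}
Section~\ref{prelim} lists the results we use. In Section~\ref{monsec} we study when a morphism to $Z$ factors through a quasi-separated space \'etale over $Z$, and in Section~\ref{existsec} we deduce the existence theorems. Section~\ref{nonsec} contains the counterexamples and the converse theorem. Stacks are treated in Section~\ref{stacksec}.

\section{Preliminaries}\label{prelim}

\subsection{Algebraic spaces}

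\subsubsection{Conventions}
Algebraic spaces and stacks are as in \cite{stacks}, so no separation axiom is imposed. We write qcqs for quasi-compact and quasi-separated. A geometric point of $Z$ is a morphism $z\colon\Spec(K)\to Z$ with $K$ algebraically closed, and $U_z:=U\times_Z\Spec(K)$ for a $Z$-space $U$. If $U$ is \'etale over $Z$ then $U_z$ is a disjoint union of copies of $\Spec(K)$, and we view it as a set. The spectrum of the strict henselization of $Z$ at $z$ is denoted by $Z_{(z)}$.

\subsubsection{Decent spaces}
As in \cite{TT}, a point of $Z$ is a {\em Zariski point} if it is represented by a quasi-compact monomorphism from the spectrum of a field. Every other representative then factors through this one, and so is quasi-compact. The space $Z$ is {\em decent} if it has only Zariski points. Schemes and quasi-separated spaces are decent.

\begin{lem}\label{decent}
(i) If $U$ is quasi-compact and \'etale over $Z$, and a geometric point $z$ lies over a Zariski point, then $U_z$ is finite.

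(ii) An algebraic space $E$ which is \'etale over a scheme $S$ is decent.
\end{lem}
\begin{proof}
(i) The morphism $z$ is quasi-compact, so $U_z$ is quasi-compact and discrete.

(ii) For $s\in S$ the fiber $E_s$ is a disjoint union of spectra of fields, and $E_s\to E$ is a quasi-compact monomorphism.
\end{proof}

\subsubsection{\'Etale envelopes}\label{envelope}
By Rydh's theorem \cite[Theorem~1.2]{Rydh}, an unramified morphism of algebraic spaces $C\to Z$ factors as a closed immersion $C\into E$ followed by an \'etale morphism $E\to Z$, where $E\setminus C\simeq Z$. The algebraic space $E$ is called the {\em \'etale envelope} of $C\to Z$.

\subsection{Pushout data}
We use the language of \cite{TT}. A {\em morphism} of data $\calP'\to\calP$ is a triple of morphisms for which both squares are cartesian. A {\em map} from $\calP$ to a space is a pair of morphisms from $Y$ and $Z$ which agree on $T$. Fiber products, coverings, and properties such as being affine or flat are understood componentwise. We will need three facts.

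(F1) An affine Ferrand pushout datum is effective, and its pushout in the category of all algebraic spaces is $\Spec(\calO(Y)\times_{\calO(T)}\calO(Z))$ \cite[Theorem~4.2.1]{TT}.

(F2) A Ferrand pushout datum is effective if and only if it has an \'etale affine covering \cite[Theorem~6.2.1]{TT}.

(F3) If $\calP$ is effective with pushout $X$, then pullback and pushout are inverse equivalences between flat $X$-spaces and effective flat data over $\calP$. They preserve \'etale morphisms and smooth morphisms \cite[Theorem~6.3.2]{TT}.

\subsection{The quasi-separated case}
The following is \cite[Theorem~1.2]{AHHLR}. Its \'etale case for affine $Z$ is elementary \cite[Tag:04D1]{stacks}.

\begin{theor}\label{qs}
Let $Z$ be a quasi-separated algebraic stack with affine stabilizers, $T\into Z$ a closed immersion, and $T'$ an affine scheme \'etale (resp. smooth) over $T$. Then $T'=Z'\times_ZT$ for an affine scheme $Z'$ \'etale (resp. smooth) over $Z$.
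\end{theor}

\section{Monodromy}\label{monsec}

\subsection{\'Etale graphs}
An {\em \'etale graph} $\Gamma$ over an algebraic space $Z$ is a pair of $Z$-morphisms $s,t\colon V\rra U$, where $U$ and $V$ are affine schemes \'etale over $Z$. A geometric point $z$ of $Z$ determines a graph $\Gamma_z$ with vertices $U_z$ and edges $V_z$, whose orientation we ignore. We say that $\Gamma$ {\em has finite components} if each connected component of each $\Gamma_z$ has finitely many vertices. The space $Z$ {\em has finite monodromy} if every \'etale graph over $Z$ has finite components. This certainly holds if all the sets $U_z$ are finite. Hence decent spaces have finite monodromy by Lemma~\ref{decent}(i).

\subsection{Generated subgroupoids}
Let $R\rra U$ be a smooth groupoid in algebraic spaces with $U$ affine, and let $\sigma\colon R\to U$ be the source morphism. Let $R_1\subseteq R$ be a quasi-compact open subspace which contains the unit section and is {\em symmetric}, i.e., stable under inversion. Let $R_n$ be the image of the $n$-fold product $R_1\times_U\dots\times_UR_1$ under composition. It is open because composition is smooth, and quasi-compact because $U$ is affine. The increasing union $R_\infty=\bigcup_nR_n$ is the open subgroupoid {\em generated} by $R_1$.

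\begin{lem}\label{groupoid}
Let $\Sigma\subseteq U$ be a quasi-compact subset. Assume that the fiber of $\sigma\colon R_\infty\to U$ over each generization of a point of $\Sigma$ is quasi-compact. Then $\Sigma$ has a quasi-compact open neighborhood $U'$ such that the restriction $R_\infty|_{U'}$ of the groupoid $R_\infty$ to $U'$ is quasi-compact.
\end{lem}
\begin{proof}
Set $B_n:=\sigma(|R_{n+1}|\setminus|R_n|)$. Since $R_{n+1}$ is covered by an affine scheme, $B_n$ is the image of a morphism of affine schemes. Hence it is closed in the constructible topology of $U$.

An arrow of $R_{n+2}$ with source $u$ is an arrow of $R_{n+1}$ with source $u$ followed by an arrow of $R_1$. So $u\notin B_n$ implies $u\notin B_{n+1}$. Thus the sets $B_n$ decrease, and $u\notin B_n$ if and only if the fiber of $R_\infty$ over $u$ lies in $R_n$.

Let $U'$ run through the quasi-compact open neighborhoods of $\Sigma$. As $\Sigma$ is quasi-compact, their intersection is the set of generizations of points of $\Sigma$. By assumption, each such generization lies outside some $B_n$. Therefore the sets $B_n\cap U'$ form a filtered family with empty intersection. They are closed in the constructible topology, which is compact, so one of them is empty. For this pair $(n,U')$ we have $R_\infty|_{U'}=R_n|_{U'}$, and the latter is quasi-compact.
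\end{proof}

\begin{cor}\label{quotient}
If an \'etale graph $s,t\colon V\rra U$ over $Z$ has finite components, then there exist a qcqs space $Q$ \'etale over $Z$ and a $Z$-morphism $p\colon U\to Q$ with $ps=pt$.
\end{cor}
\begin{proof}
Let $R_1\subseteq R:=U\times_ZU$ be the union of the images of the diagonal, $(s,t)$ and $(t,s)$. These morphisms are \'etale with affine sources, so $R_1$ is open and quasi-compact. The fiber of $R_\infty$ over a geometric point $u\in U_z$ is the set of vertices of the component of $u$ in $\Gamma_z$, which is finite. By Lemma~\ref{groupoid} with $\Sigma=U$, the \'etale equivalence relation $R_\infty$ is quasi-compact. Take $Q:=U/R_\infty$.
\end{proof}

\subsection{Bounded morphisms}
Let $C$ be a qcqs algebraic space. We call a morphism $C\to Z$ {\em bounded} if it factors through a qcqs algebraic space \'etale over $Z$.

\begin{prop}\label{bounded}
A morphism $\varphi\colon C\to Z$ with qcqs source is bounded in either of the following cases: (a) $Z$ has finite monodromy, (b) every generization in $|Z|$ of a point of $\varphi(|C|)$ is a Zariski point.
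\end{prop}
\begin{proof}
Choose an affine scheme $U$ \'etale over $Z$ whose image contains that of $\varphi$. There is an \'etale surjection $C'\to C$ with affine source and a $Z$-morphism $\psi\colon C'\to U$. Since $C$ is quasi-separated, $C'':=C'\times_CC'$ is quasi-compact. Choose a quasi-compact symmetric open $R_1\subseteq R:=U\times_ZU$ containing the diagonal and the image of $C''$, and set $\Sigma:=\psi(C')$.

The hypothesis of Lemma~\ref{groupoid} is satisfied. In case (a), cover $R_1$ by an affine \'etale scheme $V$. The geometric fibers of $R_\infty\to U$ are the vertex sets of the components of the graph $V\rra U$, so they are finite. In case (b), the relevant fibers of $R\to U$ itself are finite by Lemma~\ref{decent}(i).

Let $U'$ be as in the lemma and set $R':=R_\infty|_{U'}$. Then $U'/R'$ is qcqs and \'etale over $Z$. The morphisms $C'\to U'$ and $C''\to R'$ induce the required factorization $C=C'/C''\to U'/R'\to Z$.
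\end{proof}

\begin{lem}\label{permanence}
Let $Z'\to Z$ have decent geometric fibers, and let $C\to Z'$ be a morphism with qcqs source. If $C\to Z$ is bounded then so is $C\to Z'$.
\end{lem}
\begin{proof}
After an \'etale base change we may assume that $Z$ is quasi-separated. Let $U$ be an affine scheme \'etale over $Z'$, and let $z'$ be a geometric point of $Z'$ with image $z$ in $Z$. The morphism $z$ is quasi-compact, hence so is the space $U_z$. It is \'etale over the decent space $Z'_z$, so its fiber $U_{z'}$ is finite by Lemma~\ref{decent}(i). Thus $Z'$ has finite monodromy, and Proposition~\ref{bounded} applies.
\end{proof}

\section{Existence of Ferrand pushouts}\label{existsec}

\subsection{The affine lifting problem}

\begin{prop}\label{lifting}
Let $T\into Z$ be a closed immersion of algebraic spaces and $T'$ an affine scheme \'etale over $T$. Then $T'$ lifts to an affine scheme \'etale over $Z$ if and only if $T'\to Z$ is bounded.
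\end{prop}
\begin{proof}
Necessity is clear. Conversely, let $T'\to Q\to Z$ be a factorization with $Q$ qcqs and \'etale over $Z$. Both $T'$ and $Q\times_ZT$ are \'etale over $T$, so $T'\to Q\times_ZT$ is \'etale. Theorem~\ref{qs}, applied to $Q\times_ZT\into Q$, gives an affine scheme $Z'$ \'etale over $Q$ with $Z'\times_ZT=T'$.
\end{proof}

\begin{rem}
Question (L) always has a positive answer, as follows from standard facts. If $i\colon T\into Z$ is the closed immersion, then the \'etale sheaf $i_*T'$ is an algebraic space \'etale over $Z$, see \cite[\S4]{Rydh}, and it restricts to $T'$.
\end{rem}

\subsection{Criterion of effectivity}

\begin{theor}\label{criterion}
For a Ferrand pushout datum $\calP=(T;Y,Z)$ the following conditions are equivalent:

(i) $\calP$ is effective.

(ii) $\calP$ has an fppf affine covering.

(iii) For each geometric point $y$ of $Y$, the morphism $T\times_YY_{(y)}\to Z$ is bounded.
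\end{theor}
\begin{proof}
The implication (i)$\implies$(ii) follows from (F2).

(iii)$\implies$(i): The scheme $T\times_YY_{(y)}$ is the filtered limit of the affine schemes $T\times_YY'$, where $Y'$ runs through the affine \'etale neighborhoods of $y$. An \'etale $Z$-space is locally of finite presentation, so $T\times_YY'\to Z$ is bounded for some $Y'$. By Proposition~\ref{lifting} we obtain affine data $\calP_i$ \'etale over $\calP$ such that the $Y_i$ cover $Y$. Add the data $(\emptyset;\emptyset,Z_j)$, where $\{Z_j\}$ is an \'etale affine covering of $Z\setminus T$. The result is an \'etale affine covering of $\calP$, and (F2) applies.

(ii)$\implies$(iii): Let $\calP_1=(T_1;Y_1,Z_1)$ be a member of the covering such that $y$ lies in the image of $Y_1$. By \cite[Tag:04D1]{stacks}, any affine scheme \'etale over $Y_1$ is a component of an affine datum \'etale over $\calP_1$. So we are free to replace $Y_1$ by such a scheme.

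{\it Step 1. Slicing.} Choose an affine \'etale neighborhood $Y'$ of $y$, and let $y'\in Y'$ be the image of $y$. We may assume that $Y_1\to Y$ factors through $Y'$ and that the fiber over $y'$ is non-empty. Pick a closed Cohen--Macaulay point $w$ of this fiber. After shrinking $Y_1$, there are functions $a_1,\dots,a_d$ on $Y_1$ which give a system of parameters of the fiber at $w$. Let $Y_2\subseteq Y_1$ be their zero scheme. It is quasi-finite over $Y'$ at $w$. By \cite[$\rm IV_3$, 11.3.8]{ega}, after shrinking $Y_1$ again, $Y_2$ is flat over $Y'$ and $(a_i)$ is a regular sequence on the fibers of $Y_1\to Y'$ at all points of $Y_2$.

Pull the $a_i$ back to $T_1$, lift them to the affine scheme $Z_1$, and let $Z_2\subseteq Z_1$ be the zero scheme of the lifts. Then $Z_2\times_ZT=T\times_YY_2$. The geometric fibers of $Z_1\to Z$ over $T$ are geometric fibers of $Y_1\to Y$. Hence loc.cit., applied \'etale locally on $Z$, shows that $Z_2\to Z$ is flat at the points over $T$. Replacing $Z_2$ by the open locus of flatness, we may assume that $Z_2\to Z$ is flat. It is also separated and locally of finite presentation.

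{\it Step 2. Finite parts.} Let $H$ be the functor sending a $Z$-scheme $S$ to the set of open subspaces of $Z_2\times_ZS$ which are finite over $S$. Since $Z_2\to Z$ is separated and locally of finite type, $H$ is an algebraic space \'etale over $Z$ \cite[Tag:04QH]{stacks}. The universal subspace $F\subseteq Z_2\times_ZH$ is finite locally free over $H$. Let $H^+\subseteq H$ be its image, which is open.

The space $F$ is \'etale over the scheme $Z_2$, hence decent by Lemma~\ref{decent}(ii). If $U$ is an affine scheme \'etale over $H^+$, then $U\times_{H^+}F$ is quasi-compact and \'etale over $F$, so it has finite geometric fibers over $F$. As $F\to H^+$ is surjective, $U\to H^+$ has finite geometric fibers too. Thus $H^+$ has finite monodromy.

{\it Step 3. Conclusion.} Since $Y_{(y)}$ is henselian and $Y_2\to Y'$ is quasi-finite at $w$, the scheme $Y_2\times_{Y'}Y_{(y)}$ has a non-empty open subscheme $D$ which is finite over $Y_{(y)}$. It is locally free of positive rank over $Y_{(y)}$, and it is also open in $Y_2\times_YY_{(y)}$. Set $S:=T\times_YY_{(y)}$. Then $D\times_{Y_{(y)}}S$ is an open subspace of $Y_2\times_YS=Z_2\times_ZS$ which is finite and surjective over $S$. It defines a $Z$-morphism $S\to H^+$. This morphism is bounded by Proposition~\ref{bounded}, and hence so is $S\to Z$.
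\end{proof}

\begin{theor}\label{exist}
A Ferrand pushout datum $(T;Y,Z)$ is effective, and (AL) has a positive answer for $T\into Z$, in either of the following cases:

(i) $Z$ has finite monodromy.

(ii) Every generization in $|Z|$ of a point of $T$ is a Zariski point.

\noindent In particular, this holds if $Z$ is decent, e.g., an arbitrary scheme.
\end{theor}
\begin{proof}
Combine Proposition~\ref{bounded} with Theorem~\ref{criterion} and Proposition~\ref{lifting}.
\end{proof}

\section{Non-effective data}\label{nonsec}

\subsection{Examples}\label{examsec}
In this subsection we work over an algebraically closed field $k$ with an element $q\in k^\times$ of infinite order. The group $q^\bbZ$ acts freely on $\Gm=\Spec(k[x^{\pm1}])$, and $G:=\Gm/q^\bbZ$ is a smooth quasi-compact commutative group space. Consider the affine nodal curve
$$N:=\Spec(A),\qquad A:=\{a\in k[x^{\pm1}]\ :\ a(1)=a(q)\}.$$
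By (F1) the projection $\Gm\to G$ descends to a morphism $\varphi\colon N\to G$. Fix generators $a_1,\dots,a_m$ of the $k$-algebra $A$; they define a closed immersion $N\into\bbA^m$.

\begin{lem}\label{obstruction}
Neither $\varphi$ nor the composition $\Spec(A((u)))\to N\to G$ factors through a smooth affine $k$-scheme.
\end{lem}
\begin{proof}
It suffices to treat the second morphism. If $W$ is a smooth connected variety with generic point $j\colon\eta\to W$, then $\bbZ=j_*\bbZ$ in the \'etale topology, so $H^1(W,\bbZ)\subseteq H^1(\eta,\bbZ)=0$. Since $\Gm\to G$ is a $\bbZ$-torsor, every morphism $W\to G$ lifts to $\Gm$. A factorization would therefore give a lifting $b\in A((u))^\times$. On the connected scheme $\Spec(k[x^{\pm1}]((u)))$ the units $b$ and $x$ lift the same morphism to $G$. Hence $b=q^nx$ for some $n$. This is impossible, since $x\notin A$.
\end{proof}

The morphism $N\to G\times\bbA^m$ given by $\varphi$ and the closed immersion is unramified. Let $E$ be its \'etale envelope. It is smooth and quasi-compact, it contains $N$ as a closed subspace, and $\varphi$ factors through it.

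\begin{theor}\label{counter}
The following Ferrand pushout data are not effective:

(i) $(G\times N;\,G,\,G\times\bbA^m)$, where $f(g,p)=g\varphi(p)^{-1}$.

(ii) $(N;\,\Spec(k),\,E)$. Moreover, $N$ has no affine \'etale neighborhood in $E$.

(iii) $(N\times\Gm;\,Y,\,E\times\Gm)$, where $Y=\Spec(k[u,ua_1,\dots,ua_m])$ is the spectrum of a subring of $A[u]$, and $f$ is the open immersion of $\{u\neq0\}$.
\end{theor}
\begin{proof}
Assume that the datum is effective. By (F2) it has an \'etale affine covering $\{(T_i;Y_i,Z_i)\}$. In all three cases the $Z_i$ are smooth affine $k$-schemes over $G$, and we shall contradict Lemma~\ref{obstruction}.

(i) Note that $f$ is affine, being an automorphism of $G\times N$ followed by the projection. Choose a $k$-point of some $Y_i$, with image $g\in G(k)$. The fiber of $T_i$ over it is $f^{-1}(g)\simeq N$, and the composition $N\to Z_i\to G$ equals $g\varphi$. Translating by $g^{-1}$, we see that $\varphi$ factors through $Z_i$.

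(ii) If $N\to E$ factored through an affine scheme \'etale over $E$, then so would $\varphi$. This proves the second claim. A $k$-point of some $Y_i$ would give such a factorization $N\to T_i\to Z_i\to E$.

(iii) Let $y\in Y(k)$ be the point where $u$ and all $ua_j$ vanish. The inclusion $\calO(Y)\subset A[[u]]$ takes the ideal of $y$ into $(u)$, so it extends to the completed local ring of $y$. Hence $\Spec(A[[u]])\to Y$ lifts to any $Y_i$ whose image contains $y$. Inverting $u$ we obtain a morphism $\Spec(A((u)))\to T_i\to Z_i$ whose composition with $Z_i\to G$ is the second morphism of Lemma~\ref{obstruction}.
\end{proof}

\subsection{From graphs to pushout data}
In these examples the loop on $N$ detects an infinite component of a graph over $G$, and no smooth affine scheme can carry that loop. The next two lemmas extend both observations to arbitrary $Z$. The first is modeled on the fact that a connected algebraic group is the product of any two dense open subsets.

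\begin{lem}\label{leaves}
Let $W$ be an affine scheme smooth over an algebraic space $Z$, and let $z\colon\Spec(K)\to Z$ be a geometric point. Then every connected component $L$ of $W_z$ is quasi-compact.
\end{lem}
\begin{proof}
The scheme $W_z$ is smooth over $K$, so $L$ is open, closed and irreducible. Choose a quasi-compact symmetric open $S_1\subseteq S:=W\times_ZW$ containing the diagonal. For a quasi-compact subscheme $D\subseteq L$ we have $D\times_KW_z=D\times_WS$, and its open subscheme $D\times_WS_1$ is quasi-compact because $W$ is affine. Let $\nu(D)\subseteq L$ be the image of $(D\times_WS_1)\cap(D\times_KL)$ under the second projection. It is open and quasi-compact, and it contains $D$. For $w,w'\in L(K)$, symmetry shows that $w'\in\nu(w)$ if and only if $w\in\nu(w')$.

Fix $w\in L(K)$. For any $w'\in L(K)$, the non-empty open sets $\nu(w)$ and $\nu(w')$ have a common $K$-point $w''$. Then $w'\in\nu(w'')\subseteq\nu(\nu(w))$. So the quasi-compact open set $\nu(\nu(w))$ contains $L(K)$, and therefore equals $L$.
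\end{proof}

\begin{lem}\label{loops}
Let $s,t\colon V\rra U$ be an \'etale graph over $Z$. There exist an affine scheme $C$ locally of finite presentation over $Z$ and $Z$-morphisms $\iota\colon U\to C$ and $\lambda,\lambda'\colon V\times\bbA^1\to C$ whose restrictions to the sections $0$ and $1$ of $\bbA^1$ satisfy
\begin{equation}\label{paths}
\lambda_0=\lambda'_0,\qquad\lambda_1=\iota s,\qquad\lambda'_1=\iota t.
\end{equation}
\end{lem}
\begin{proof}
We first construct such morphisms with a qcqs target. Let $B\subset\bbA^2_\bbZ$ be defined by $y(y-x^2+x)=0$. It is the union of $\Lambda=\{y=0\}$ and $\Lambda'=\{y=x^2-x\}$, each of which we identify with $\bbA^1$ by means of $x$. They meet along $x=0$ and $x=1$. Consider the open subschemes $B_0=\{x\neq1\}$ and $B_1=\{x\neq0\}$ of $B$. Their intersection is the disjoint union of open subschemes $\Lambda^\circ\subset\Lambda$ and $\Lambda'^\circ\subset\Lambda'$. Define an \'etale graph
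$$(V\times\Lambda^\circ)\sqcup(V\times\Lambda'^\circ)\ \rra\ (V\times B_0)\sqcup(U\times B_1)$$
over $Z\times B$ as follows. The first arrow is the open immersion into $V\times B_0$. The second lands in $U\times B_1$, and is induced by $s$ on $V\times\Lambda^\circ$ and by $t$ on $V\times\Lambda'^\circ$.

Each edge joins a vertex of $V\times B_0$ to a vertex of $U\times B_1$. A vertex of the first kind lies on at most one edge. A vertex of the second kind lies on finitely many edges, because $s$ and $t$ are quasi-finite. So this graph has finite components. By Corollary~\ref{quotient} the two arrows are equalized by a morphism $p$ to a qcqs space $Q$ \'etale over $Z\times B$.

Define $\iota\colon U\to Q$ by restricting $p$ to the section $(1,0)$ of $B_1$. Define $\lambda\colon V\times\Lambda\to Q$ to be $p$ on $V\times(\Lambda\cap B_0)$ and $p\circ(s\times{\rm id})$ on $V\times(\Lambda\cap B_1)$. The two definitions agree on $V\times\Lambda^\circ$. Define $\lambda'$ in the same way from $\Lambda'$ and $t$. Then \eqref{paths} holds.

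Now consider the affine Ferrand pushout datum
$$V\sqcup U\ \longleftarrow\ (V\times\{0,1\})\sqcup(V\times\{0,1\})\ \into\ (V\times\bbA^1)\sqcup(V\times\bbA^1),$$
in which the left arrow is $({\rm id},s,{\rm id},t)$. By (F1) and \eqref{paths}, the morphisms $\iota,\lambda,\lambda'$ factor through a morphism $C_\infty\to Q$ from its affine pushout, and \eqref{paths} already holds in $C_\infty$. By absolute noetherian approximation \cite[Theorem~1.2.2]{CLO}, there is an affine morphism $Q\to Q_0$ with $Q_0$ of finite presentation over $\bbZ$. The composition $C_\infty\to Q_0$ factors through an affine scheme $C_0$ of finite type over $\bbZ$. Set $C:=C_0\times_{Q_0}Q$. It is affine, and locally of finite presentation over $Q$ and hence over $Z$. Composing with the $Q$-morphism $C_\infty\to C$ completes the construction.
\end{proof}

\subsection{Universal effectivity}

\begin{theor}\label{main}
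For an algebraic space $Z$ the following conditions are equivalent:

(i) $Z$ has finite monodromy.

(ii) Every morphism from a qcqs algebraic space to $Z$ is bounded.

(iii) If $Z'\to Z$ has decent geometric fibers, then (AL) has a positive answer for every closed immersion $T\into Z'$.

(iv) If $Z'\to Z$ has decent geometric fibers, then every Ferrand pushout datum $(T;Y,Z')$ is effective.

(v) Every Ferrand pushout datum $(T;\Spec(\bbZ),Z')$, with $Z'$ \'etale over $\bbA^n_Z$ for some $n$, is effective.
\end{theor}
\begin{proof}
The implication (i)$\implies$(ii) is Proposition~\ref{bounded}, and (ii)$\implies$(iii) follows from Lemma~\ref{permanence} and Proposition~\ref{lifting}. If (iii) holds then $T\times_YY'\to Z'$ is bounded for every affine $Y'$ \'etale over $Y$, so (iv) follows from Theorem~\ref{criterion}. By Lemma~\ref{decent}(ii), (v) is a special case of (iv).

(v)$\implies$(i): Let $\Gamma=(V\rra U)$ be an \'etale graph, $z\colon\Spec(K)\to Z$ a geometric point, and $O\subseteq U_z$ the set of vertices of a component of $\Gamma_z$. We must show that $O$ is finite.

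Let $C$ be as in Lemma~\ref{loops}. Since $C$ is affine and $\Omega_{C/Z}$ is of finite type, this module is generated by the differentials of finitely many functions. These functions define an unramified morphism $C\to\bbA^n_Z$. Let $Z'$ be its \'etale envelope. By (v) and (F2), the datum $(C;\Spec(\bbZ),Z')$ has an \'etale affine covering. Choose a member $(C\times Y';Y',W)$ of it such that $Y'$ has a $K$-point $y$. Then $W$ is affine and smooth over $Z$, and we have a $Z$-morphism $C\times Y'\to W$.

By \eqref{paths}, the images in $C_z$ of the two ends of an edge of $\Gamma_z$ are joined by two intersecting images of $\bbA^1_K$. Thus $\iota(O)$ lies in a connected subset of $C_z$, and the morphism $(U\times Y')_z\to W_z$ takes $O\times\{y\}$ into a single connected component $L$. This morphism is affine, being a base change of $U\times Y'\to W$, and $L$ is quasi-compact by Lemma~\ref{leaves}. So the preimage of $L$ is quasi-compact. It is also discrete, because $U\times Y'$ is \'etale over $Z$. Hence it is finite, and so is $O$.
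\end{proof}

\begin{exam}
Let a group $\Delta$ act freely on a non-empty affine scheme $M$. Then $M/\Delta$ has finite monodromy if and only if all finitely generated subgroups of $\Delta$ are finite. Indeed, for a finite subset $S\subseteq\Delta$ the components of the graph $S\times M\rra M$ are Cayley graphs of the subgroup generated by $S$. Conversely, a $\Delta$-torsor on a qcqs space is given by a cocycle with finitely many values. So a morphism from such a space to $M/\Delta$ factors through $M/\Delta_0$ for a finitely generated $\Delta_0$, and $M/\Delta_0$ is qcqs when $\Delta_0$ is finite. For instance, the quotient of $\Gm$ over $\bbC$ by all roots of unity has finite monodromy but is not decent.
\end{exam}

\section{Algebraic stacks}\label{stacksec}
Ferrand pushout data of algebraic stacks are defined as before. A map $\calP\to X$ now includes a $2$-isomorphism over $T$, and maps form a groupoid $\Hom(\calP,X)$. A map is a {\em geometric pushout} if, for every affine scheme $X'$ smooth over $X$, the datum $\calP\times_XX'$ is affine with pushout $X'$. Equivalently, $Y$ and $Z$ are affine over $X$ and $\calO_X$ is the fiber product of the direct images of $\calO_Y$ and $\calO_Z$ over that of $\calO_T$. This is the notion used in \cite{AHHLR}, and it can be checked on one smooth covering of $X$.

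\subsection{Existence}
Call an algebraic stack {\em decent} if every morphism to it from the spectrum of a field is quasi-compact. Quasi-separated stacks and decent algebraic spaces are decent and have quasi-separated diagonal.

\begin{theor}\label{stackexist}
Let $\calP=(T;Y,Z)$ be a Ferrand pushout datum of algebraic stacks. If $Z$ is decent and has quasi-separated diagonal and affine stabilizers, then $\calP$ has a geometric pushout.
\end{theor}
\begin{proof}
We first show that an affine scheme $C$ smooth over $T$ lifts to an affine scheme smooth over $Z$. Choose an affine scheme $U$ smooth over $Z$ and an affine \'etale covering $C'\to C$ such that $C'\to Z$ factors through $U$. Let $R_1\subseteq R:=U\times_ZU$ be a quasi-compact symmetric open containing the unit section and the image of $C'\times_CC'$. Since $Z$ is decent, the fibers of $R\to U$ are quasi-compact. Being smooth over a field, they have noetherian underlying spaces. So the fibers of $R_\infty$ are quasi-compact, and $R_\infty$ is quasi-compact by Lemma~\ref{groupoid}. It is quasi-separated by the assumption on the diagonal.

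Hence $Q:=[U/R_\infty]$ is quasi-separated, and $C\to Z$ factors through $Q$. The morphism $Q\to Z$ is smooth, and its diagonal is an open immersion because $R_\infty\to R$ is one. So $Q\to Z$ is representable and \'etale, and the stabilizers of $Q$ are open subgroups of affine groups, hence affine. Now apply Theorem~\ref{qs} to the smooth morphism $C\to Q\times_ZT$.

As in the proof of Theorem~\ref{criterion}, it follows that $\calP$ has a smooth covering $\calP_0\to\calP$ by a disjoint union of affine data. Then $\calP_1:=\calP_0\times_\calP\calP_0$ is a datum of algebraic spaces whose ambient space is quasi-separated, so it is effective by Theorem~\ref{exist}. Let $X_i$ be the pushout of $\calP_i$. By (F3), both morphisms $X_1\rra X_0$ are smooth and satisfy $\calP_1=\calP_0\times_{X_0}X_1$, and the pushouts of the iterated fiber products of $\calP_1$ over $\calP_0$ are the iterated fiber products of $X_1$ over $X_0$. Thus $X_1\rra X_0$ is a smooth groupoid, over which $\calP_1\rra\calP_0$ is cartesian. Setting $X:=[X_0/X_1]$ we obtain a map $\calP\to X$ with $\calP\times_XX_0=\calP_0$, as required.
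\end{proof}

\subsection{The universal property}

\begin{theor}\label{stackuniv}
Let $\calP\to X$ be a geometric pushout, and let $\calW$ be an algebraic stack whose stabilizers at geometric points are quasi-separated. Then the functor $\Hom(X,\calW)\to\Hom(\calP,\calW)$ is an equivalence.
\end{theor}
\begin{proof}
Both sides satisfy smooth descent on $X$. So we may assume that $X$ is affine, and it suffices to prove that the functor is fully faithful and, \'etale locally on $X$, essentially surjective. Isomorphisms between two morphisms $X\to\calW$ are the sections of an algebraic space over $X$, so full faithfulness follows from (F1).

Let $\alpha\colon\calP\to\calW$ be a map, and let $W_0\to\calW$ be a smooth covering by a scheme. Over $X\setminus Y=Z\setminus T$ there is nothing to prove. Affine \'etale $Y$-schemes lift to $X$, so we may assume that $Y\to\calW$ lifts to $W_0$. This gives a $Z$-morphism $T\to Z':=Z\times_\calW W_0$, which is unramified because $T\to Z$ is. Let $E'$ be its \'etale envelope.

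The geometric fibers of $Z'\to Z\times W_0$ are empty or isomorphic to stabilizers of $\calW$, hence decent. Those of $E'\to Z'$ are schemes. Since $Z\times W_0$ is a scheme, $T\to E'$ is bounded by Proposition~\ref{bounded} and Lemma~\ref{permanence}. By Proposition~\ref{lifting}, $T$ has an affine \'etale neighborhood $E''$ in $E'$.

Now $E''\to Z$ is a smooth morphism of affine schemes with a section over $T$. By \cite[Tag:07M7]{stacks}, this section extends over an affine \'etale $Z$-scheme $Z''$ with $Z''\times_ZT=T$. Hence the restriction of $\alpha$ to $\calP'':=(T;Y,Z'')$ lifts to $W_0$, and by (F1) it factors through the pushout $X''$ of $\calP''$. By (F3), $X''$ is an \'etale neighborhood of $Y$ in $X$ and $\calP''=\calP\times_XX''$.
\end{proof}

\subsection{The conditions on stabilizers}\label{sharp}
By Theorem~\ref{counter}, decency cannot be omitted from Theorem~\ref{stackexist}. We make no such claim for the assumption on the diagonal. For the conditions on stabilizers, keep the notation of \S\ref{examsec} with $k=\bbC$.

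\begin{exam}\label{abelian}
Let $J$ be an elliptic curve and $e\in J(\bbC)$ a point of infinite order. Push the $\bbZ$-torsor $N\times_G\Gm$ forward along $\bbZ\to J$, $1\mapsto e$, to obtain a $J$-torsor $\tau$ on $N$. A trivialization of $n\tau$ gives a morphism $\Gm\to J$ whose values at $1$ and $q$ differ by $ne$. All morphisms $\Gm\to J$ are constant, so $\tau$ has infinite order. On the other hand, let $W$ be a smooth connected variety with generic point $j\colon\eta\to W$. Rational maps from smooth varieties to $J$ are regular, so $J=j_*J$ in the \'etale topology. Hence $H^1(W,J)$ embeds into the torsion group $H^1(\eta,J)$.

Consider the datum of quasi-separated stacks $(BJ\times N;BJ,BJ\times\bbA^m)$ with $f(\rho,p)=\rho-\tau_p$. The morphism $f$ is affine, being an automorphism followed by a projection. A geometric pushout would yield a smooth affine covering $\{(T_i;Y_i,Z_i)\}$. The fiber of $T_i$ over a $\bbC$-point of $Y_i$ is $N$, and the composition $N\to Z_i\to BJ$ classifies $\tau$. Since $Z_i$ is smooth and affine, $\tau$ would have finite order. So there is no geometric pushout.
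\end{exam}

\begin{exam}
Let $X$ be the pushout of the affine datum $\calP=(N;\Spec(\bbC),\bbA^m)$. Identifying the trivial $G$-torsors on $\Spec(\bbC)$ and $\bbA^m$ over $N$ by means of $\varphi\in G(N)$ defines a map $\calP\to BG$. Suppose it comes from a $G$-torsor on $X$. Trivialize that torsor on an affine \'etale neighborhood $X'$ of the point $\Spec(\bbC)\into X$. On the smooth affine scheme $Z':=\bbA^m\times_XX'$, which contains a copy of $N$, we then have two trivializations. Their ratio is a morphism $Z'\to G$ which restricts to a translate of $\varphi$. This contradicts Lemma~\ref{obstruction}. Thus (F1) does not extend from algebraic spaces to all algebraic stacks.
\end{exam}

\end{document}
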